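\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\boldsymbol{i}}
\newcommand{\balph}{\boldsymbol{\alpha}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eL}{\mathcal{L}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\piv}{piv}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sp}{span}

\begin{document}

\title{Odd Schubert calculus via reflections}
\author{Claude}
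\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nicolaescu's theorem that the Schubert cycles of the hermitian lagrangian Grassmannian are Poincar\'e dual to the monomials in the transgressed Chern classes. The proof works over $\bZ$ and determines all the signs. We parametrize each cell by a product of reflections and evaluate the monomials by comparing degrees.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A complex subspace of $\bC^n\oplus\bC^n$ is called \emph{hermitian lagrangian} when the operator $(u,v)\mapsto(-v,u)$ carries it onto its orthogonal complement. Arnold \cite{Ar} identified the Grassmannian of these subspaces with $U(n)$ by means of the map
\[
S\longmapsto \eL_S=\bigl\{\,\bigl((\one+S)u,\,-\ii(\one-S)u\bigr);\;\;u\in\bC^n\,\bigr\}.
\]
The intersection of $\eL_S$ with $\bC^n\oplus 0$ is $\ker(\one-S)\oplus 0$. The position of this kernel relative to a fixed flag divides $U(n)$ into the \emph{Arnold-Schubert cells} $W_I$, one for each $I\subset\{1,\dotsc,n\}$.

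Nicolaescu \cite{N} showed that these cells, suitably oriented, are cycles whose classes $\balph_I$ form a basis of $H_\bullet(U(n),\bZ)$, and he computed their Poincar\'e duals $\balph_I^\dag$. Let $E$ be the bundle over $S^1\times U(n)$ clutched by the identity map of $U(n)$, and let $p$ be the projection onto $U(n)$. His two main results are the transgression formula
\begin{equation}
\balph_{\{k\}}^\dag=p_!\,c_k(E)
\tag{$\dag$}\label{eq: trans}
\end{equation}
and the product formula
\begin{equation}
\balph_I^\dag=\balph_{\{i_1\}}^\dag\cup\cdots\cup\balph_{\{i_r\}}^\dag,\qquad I=\{i_1<\cdots<i_r\}.
\tag{$\ddag$}\label{eq: prod}
\end{equation}
In this note we prove all of these statements together (Theorem \ref{th: main}).

The argument of \cite{N} studies a Morse flow and the closures of its unstable manifolds. It relies on $o$-minimal geometry, on Hardt's intersection theory of subanalytic currents, and on the Thom-Porteous formula. Cibotaru carried the theory over to infinite dimensions using symplectic reduction and cooriented stratified spaces \cite{C1}, and Horie \cite{Ho} recently used that framework to express his odd Koschorke classes as products of odd Chern classes. Cibotaru also rederived the duality between the basic cycles and invariant forms from a homotopy formula for vertical flows \cite{C2}.

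Our proof never intersects two cycles and never examines the singularities of a cell closure. It has three steps.
\begin{enumerate}
\item[\textbf{A.}] An operator lies in $W_I$ exactly when it is an ordered product of complex reflections, one for each $j\notin I$. So $W_I$ is parametrized by an open set of full measure in the closed manifold $\prod_{j\notin I}(S^1\times\bC\bP^{j-1})$.
\item[\textbf{B.}] The class $x_k=p_!\,c_k(E)$ turns products of maps into sums, and on $U(k)$ it comes from the sphere $S^{2k-1}$.
\item[\textbf{C.}] Two odd classes on $S^1\times\bC\bP^{j-1}$ have product zero. So a monomial in the $x_k$ has a nonzero integral over the manifold in \textbf{A} only if each factor receives exactly one $x_k$, and dimensions then force $k=j$.
\end{enumerate}

The ingredients are classical. Factorization into reflections is due to Whitehead \cite{W}, Miller \cite{M} and Yokota \cite{Y}; see Steenrod and Epstein \cite[Chap.~IV]{SE}. The behavior of the range of $\one-S$ under such a factorization is familiar linear algebra \cite{BW}, and the facts in \textbf{B} go back to Borel \cite{B}. The idea of replacing the cells by maps from closed manifolds appears in Vassiliev \cite{V}. Nicolaescu mentions in his introduction that his basis agrees with the one in \cite{SE}, but his proofs do not use this.

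Closest to our argument are \cite[Chap.~IV]{SE} and the work of Damon \cite{D}, who identifies the duals of the reflection cycles of $SU(n)$ with exterior monomials. Those treatments build a CW structure by rewriting products of reflections and then use the Hopf algebra structure. We need neither the CW structure nor the Pontryagin ring. What we add is the identification of the \emph{oriented} incidence cells with products of reflections, and its combination with the count in \textbf{C}. This gives (\ref{eq: trans}) and (\ref{eq: prod}) at once.

Section \ref{s: cells} defines the cells and fixes the orientations. Sections \ref{s: refl}, \ref{s: chern} and \ref{s: int} carry out steps \textbf{A}, \textbf{B} and \textbf{C}. We take definitions from \cite{N}, but none of its results.

\section*{Notations and conventions}

\begin{itemize}
\item $[n]=\{1,\dotsc,n\}$ and $I^c=[n]\setminus I$. We write $\epsilon(I)$ for the sign of the permutation that lists $I$ and then $I^c$, each in increasing order.

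\item $e_1,\dotsc,e_n$ is the standard basis of $\bC^n$, and $F_j=\Sp(e_1,\dotsc,e_j)$. Inner products are linear in the first variable. The subgroup $U(j)\subset U(n)$ consists of the operators that are the identity on $F_j^\perp$.

\item $S^{2j-1}$ is the unit sphere of $F_j$, oriented with the outer normal first, and $u_j\in H^{2j-1}(S^{2j-1})$ is the positive generator. The map $\pi_j:U(j)\to S^{2j-1}$, $S\mapsto Se_j$, is a fiber bundle with fiber $U(j-1)$.

\item Coefficients are integers, and signs are those of differential forms. Thus $\lan a\times b,[X\times Y]\ran=\lan a,[X]\ran\lan b,[Y]\ran$, and the Poincar\'e dual of $\alpha\in H_\bullet(U(n))$ satisfies
\[
\lan\alpha^\dag\cup c,[U(n)]\ran=\lan c,\alpha\ran,\qquad\forall c\in H^\bullet(U(n)).
\]
Classes of different degrees pair to zero.

\item Besides the K\"unneth formula and Poincar\'e duality, we use three textbook facts. The total Chern class satisfies $c(V\oplus V')=c(V)c(V')$. The top Chern class is the pullback of the Thom class by any section \cite{MS}. Finally, suppose that some classes on the total space of a fiber bundle with connected base restrict to a finite $\bZ$-basis of the cohomology of a fiber. Then they are a basis of the cohomology of the total space as a module over that of the base (Leray-Hirsch, \cite[Thm.~4D.1]{H}).
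\end{itemize}

\section{Arnold-Schubert cells}\label{s: cells}

\begin{definition}[{\cite[\S 5]{N}}]
For $I\subset[n]$, let $W_I$ be the set of all $S\in U(n)$ such that
\[
\dim\bigl(\ker(\one-S)\cap F_j^\perp\bigr)=\#\{\,i\in I;\;\;i>j\,\},\qquad 0\leq j\leq n.
\]
\end{definition}

These sets partition $U(n)$, and $W_I$ contains the diagonal matrix $S_I$ with entries $1$ at the places in $I$ and $-1$ elsewhere. We prefer to work with the range of $\one-S$, so we set
\[
M(S):=\ker(\one-S)^\perp=(\one-S)\bC^n,
\]
\[
\piv(S):=\bigl\{\,j\in[n];\;\;M(S)\text{ meets }F_j\setminus F_{j-1}\,\bigr\}.
\]
We have $\ker(\one-S)\cap F_j^\perp=(M(S)+F_j)^\perp$. In passing from $j-1$ to $j$, this space is unchanged if $e_j\in M(S)+F_{j-1}$, that is, if $j\in\piv(S)$. Otherwise it loses one dimension. Hence
\begin{equation}\label{eq: piv}
W_I=\bigl\{\,S\in U(n);\;\;\piv(S)=I^c\,\bigr\}.
\end{equation}

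To describe the orientations, let $\fh_j$ be the space of skew-hermitian matrices $X$ whose entries $X_{ab}$ vanish unless $\max(a,b)=j$. We orient it by the isomorphism
\[
\fh_j\to T_{e_j}S^{2j-1},\qquad X\mapsto Xe_j.
\]
In other words, we use the real coordinate $\operatorname{Im}X_{jj}$ and the complex coordinates $X_{1j},\dotsc,X_{j-1,j}$. Let $\fh_I$ be the sum of the $\fh_i$, $i\in I$, in increasing order. Then $\fh_{[n]}$ is the Lie algebra of $U(n)$, and we orient the group by left translation. The subspaces $S\fh_I\subset T_SU(n)$ are oriented in the same way.

We will see in Proposition \ref{prop: param} that $W_I$ is a smooth cell whose tangent space at $S_I$ is $S_I\fh_{I^c}$. We co-orient it by $S_I\fh_I$ and orient it by putting the normal directions first. Every $\fh_j$ has odd dimension, so
\begin{equation}\label{eq: or}
T_{S_I}W_I=\epsilon(I)\,S_I\fh_{I^c}\quad\text{as oriented spaces.}
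\end{equation}
These are the orientations of \cite[\S 5, Example 5.4]{N}. The forms denoted there by $\theta^j$, $\theta^{ij}$, $\varphi^{ij}$, $i<j$, are $\operatorname{Im}X_{jj}$ and the real and imaginary parts of $-\ii X_{ij}$.

\begin{remark}
Although we do not need it, the Morse theoretic description of the cells follows quickly from (\ref{eq: piv}). If $S\in W_I$, then $\eL_S$ has a basis of the form
\[
\Bigl(e_i+\sum_{k>i}\ast\, e_k,\;0\Bigr),\;\;i\in I,\qquad\Bigl(\ast,\;e_j+\sum_{k<j}\ast\, e_k\Bigr),\;\;j\in I^c.
\]
For $A$ diagonal with positive, strictly increasing entries, it follows that $(e^{-tA}\oplus e^{tA})\eL_S\to\eL_{S_I}$ as $t\to\infty$. Since the $W_I$ partition $U(n)$, they are the unstable manifolds of the flow $e^{tA}\oplus e^{-tA}$ studied in \cite{N}.
\end{remark}

\section{Reflections and cycles}\label{s: refl}

Let $P_\ell$ denote the orthogonal projection onto a line $\ell$. For $j\in[n]$ we consider the family of reflections
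\[
R_j:Q_j:=S^1\times\bP(F_j)\to U(j),\qquad R_j(\lambda,\ell)=\one+(\lambda-1)P_\ell,
\]
where $S^1\subset\bC$ is the unit circle. We set $\sigma_j:=\pi_j\circ R_j$ and
\[
Q_j^\circ:=\bigl\{\,(\lambda,\ell)\in Q_j;\;\;\lambda\neq1,\;\;\ell\not\subset F_{j-1}\,\bigr\}.
\]

\begin{lemma}\label{lem: sphere}
The map $\sigma_j$ sends $Q_j\setminus Q_j^\circ$ to $e_j$, and it sends $Q_j^\circ$ diffeomorphically onto $S^{2j-1}\setminus\{e_j\}$.
\end{lemma}

\begin{proof}
We have $\sigma_j(\lambda,\ell)=e_j+(\lambda-1)P_\ell e_j$, and this equals $e_j$ exactly when $(\lambda,\ell)\notin Q_j^\circ$. If $v\in S^{2j-1}\setminus\{e_j\}$, then $v_j:=(v,e_j)\neq1$. The equation $(\lambda-1)P_\ell e_j=v-e_j$ has the unique solution
\[
\ell=\bC(v-e_j),\qquad\lambda=1+\frac{|v-e_j|^2}{(e_j,v-e_j)}=\frac{1-v_j}{\bar v_j-1}\in S^1,
\]
which depends smoothly on $v$.
\end{proof}

The closed manifold $Q_j$ is orientable and $Q_j^\circ$ is connected. We may therefore orient $Q_j$ so that $\sigma_j$ preserves orientation on $Q_j^\circ$. Then
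\begin{equation}\label{eq: deg}
\deg\sigma_j=1.
\end{equation}
For $J=\{j_1<\cdots<j_m\}$, give $Q_J:=Q_{j_1}\times\cdots\times Q_{j_m}$ the product orientation, put $Q_J^\circ:=Q_{j_1}^\circ\times\cdots\times Q_{j_m}^\circ$, and define
\[
\Phi_J:Q_J\to U(n),\qquad\Phi_J(q_1,\dotsc,q_m)=R_{j_m}(q_m)\cdots R_{j_1}(q_1).
\]
When $J$ is empty, $Q_J=Q_J^\circ$ is a positively oriented point mapped to $\one$.

\begin{proposition}\label{prop: param}
Let $J=I^c$.

\noindent{\rm (a)} $\Phi_J$ restricts to a smooth embedding of $Q_J^\circ$ with image $W_I$. In particular, $W_I$ is a cell of codimension $\sum_{i\in I}(2i-1)$.

\noindent{\rm (b)} At the preimage of $S_I$, the differential of $\Phi_J$ is an orientation preserving isomorphism onto $S_I\fh_J$.
\end{proposition}

\begin{proof}
(a) By (\ref{eq: piv}), the image should be $\{S;\;\piv(S)=J\}$. We argue by induction on $\#J$. Note that
\[
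S\in U(j)\iff M(S)\subset F_j\iff\piv(S)\subset[j].
\]
Taking $j=0$ settles the case $J=\emptyset$. Otherwise let $j=\max J$, so that $\piv(S)=J$ implies $S\in U(j)\setminus U(j-1)$. By Lemma \ref{lem: sphere}, the map
\[
Q_j^\circ\times U(j-1)\to U(j)\setminus U(j-1),\qquad(q,T)\mapsto S=R_j(q)T,
\]
is a diffeomorphism. Its inverse is given by $q=\sigma_j^{-1}(Se_j)$ and $T=R_j(q)^{-1}S$. It therefore suffices to show that $\piv(S)=\piv(T)\cup\{j\}$.

Write $q=(\lambda,\ell)$ and $R=R_j(q)$. If $Sv=v$, then
\[
Tv-v=R^{-1}v-v\in F_{j-1}\cap\ell=0.
\]
So the vectors fixed by $S$ are those fixed by both $T$ and $R$. Taking orthogonal complements gives $M(S)=M(T)+\ell$. Hence $M(S)\cap F_{j-1}=M(T)$, and $\piv(S)=\piv(T)\cup\{j\}$ follows.

(b) Put $b_j=(-1,\bC e_j)\in Q_j^\circ$. The matrices $D_j=R_j(b_j)$ are diagonal, and $\Phi_J$ sends $(b_j)_{j\in J}$ to $S_I$. The derivatives of $R_j$ at $b_j$ have the form
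\[
\dot\lambda\,e_je_j^*-2(we_j^*+e_jw^*),\qquad w\in F_{j-1},
\]
so they lie in $D_j\fh_j$. The differential of $\pi_j$ maps $D_j\fh_j$ isomorphically onto $T_{-e_j}S^{2j-1}$, preserving orientation, because $D_j$ preserves the orientation of the sphere. By our choice of orientation of $Q_j$, the map $dR_j:T_{b_j}Q_j\to D_j\fh_j$ is thus an orientation preserving isomorphism.

The partial differential of $\Phi_J$ along $Q_j$ is $dR_j$ multiplied on both sides by diagonal unitary matrices. Conjugation by such matrices preserves $\fh_j$, and it preserves the orientation because they form a connected group. So this partial differential is an orientation preserving isomorphism onto $S_I\fh_j$. Now take the sum over $j\in J$.
\end{proof}

\begin{corollary}\label{cor: cycle}
The cell $W_I$ has finite volume, and integration over it is an integral cycle. Its homology class is
\begin{equation}\label{eq: alpha}
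\balph_I=\epsilon(I)\,(\Phi_{I^c})_*[Q_{I^c}].
\end{equation}
Moreover, $\balph_\emptyset=[U(n)]$.
\end{corollary}

\begin{proof}
The map $\Phi_{I^c}$ is smooth on the closed manifold $Q_{I^c}$, in which $Q_{I^c}^\circ$ is connected and has full measure. So $W_I$ has finite volume, and Proposition \ref{prop: param} together with (\ref{eq: or}) gives
\[
\int_{W_I}\eta=\epsilon(I)\int_{Q_{I^c}}\Phi_{I^c}^*\eta
\]
for every smooth form $\eta$ on $U(n)$. Thus the current of integration over $W_I$ is the pushforward of an oriented closed manifold. The cell $W_\emptyset$ is open and carries the orientation of $U(n)$. Its complement is a finite union of cells of positive codimension, so it has measure zero.
\end{proof}

\section{Transgressed Chern classes}\label{s: chern}

Let $X$ be a compact manifold and $f:X\to U(n)$ a continuous map. We form a bundle $E_f$ over $S^1\times X$, where now $S^1=\bR/\bZ$, from $[0,1]\times X\times\bC^n$ by gluing $(0,y,v)$ to $(1,y,f(y)v)$. Its isomorphism class depends only on the homotopy class of $f$. The bundle $E$ is the one obtained from the identity map of $U(n)$.\footnote{This is the gluing used in Theorem 6.1 of \cite{N}. The introduction of \cite{N} glues in the opposite direction, which changes the sign of each $x_k$.}

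Let $\tau\in H^1(S^1)$ be the positive generator. Since $E$ is trivial over $\{0\}\times U(n)$, the K\"unneth formula gives
\[
c_k(E)=\tau\times x_k,\qquad x_k=p_!\,c_k(E)\in H^{2k-1}(U(n)),\qquad k\in[n].
\]
For $K\subset[n]$, let $x_K$ be the product of the $x_k$, $k\in K$, in increasing order.

\begin{lemma}\label{lem: x}
{\rm (a)} For $f,g:X\to U(n)$, the pointwise product $fg$ satisfies $(fg)^*x_k=f^*x_k+g^*x_k$.

\noindent{\rm (b)} The restriction of $x_k$ to $U(k)$ is $\pi_k^*u_k$.

\noindent{\rm (c)} The monomials $x_K$ form a $\bZ$-basis of $H^\bullet(U(n))$.
\end{lemma}

\begin{proof}
(a) Join $\one\in U(2n)$ by a path to the operator exchanging the two copies of $\bC^n$. Conjugating $g\oplus\one$ by this path gives a homotopy from $fg\oplus\one=(f\oplus\one)(g\oplus\one)$ to $f\oplus g$. Hence $c(E_{fg})=c(E_f)c(E_g)$. We have $c(E_f)=1+\tau\times\sum_kf^*x_k$ and $\tau^2=0$, so (a) follows.

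(b) Over $S^1\times U(k)$, the bundle $E$ is the sum of a trivial bundle and a bundle $E'$ with fiber $F_k$. As in the proof of \cite[Thm.~6.1]{N}, we use a linear interpolation to produce a section of $E'$, namely
\[
s(t,S)=h(t,Se_k),\qquad h:[0,1]\times S^{2k-1}\to F_k,\quad h(t,v)=(1-t)e_k+tv.
\]
The only zero of $h$ is $(\frac12,-e_k)$. There $dh(\dot t,\dot v)=-2\dot t\,e_k+\frac12\dot v$, which preserves orientation because $-e_k$ is the outer normal. So $h$ pulls the positive generator of $H^{2k}(F_k,F_k\setminus0)$ back to $\tau\times u_k$, where we view $\tau$ as the generator of $H^1([0,1],\{0,1\})$.

The section $s$ has no zeros over $t=0$, so it pulls the Thom class of $E'$ back to a class in
\[
H^{2k}\bigl(S^1\times U(k),\{0\}\times U(k)\bigr)\cong H^{2k}\bigl([0,1]\times U(k),\{0,1\}\times U(k)\bigr).
\]
Computing in the trivialization over $[0,1]\times U(k)$, we find that this class is $\tau\times\pi_k^*u_k$. Hence $c_k(E')=\tau\times\pi_k^*u_k$.

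(c) We show by induction on $m$ that the $x_K$, $K\subset[m]$, restrict to a basis of $H^\bullet(U(m))$. This is clear for $m=0$. If it holds for $m-1$, then the Leray-Hirsch theorem for $\pi_m$ shows that the classes $x_K$ and $x_K\cup\pi_m^*u_m$, $K\subset[m-1]$, form a basis of $H^\bullet(U(m))$. By (b), $\pi_m^*u_m$ is the restriction of $x_m$.
\end{proof}

By (c), the cohomology of $U(n)$ is free, and hence so is its homology. In particular $x_k^2=0$, because $x_k$ has odd degree. Also, an integral homology class is determined by its periods, so (\ref{eq: alpha}) agrees with the class that \cite{N} attaches to the current $[W_I]$.

\section{Intersection theory}\label{s: int}

\begin{proposition}\label{prop: count}
For $J,K\subset[n]$, the number $\lan\Phi_J^*x_K,[Q_J]\ran$ equals $1$ if $K=J$ and $0$ otherwise.
\end{proposition}

\begin{proof}
Let $\pr_j:Q_J\to Q_j$ be the projections. By Lemma \ref{lem: x}(a),
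\[
\Phi_J^*x_K=\prod_{k\in K}\;\sum_{j\in J}\pr_j^*R_j^*x_k=\sum_{\phi:K\to J}\;\prod_{k\in K}\pr_{\phi(k)}^*R_{\phi(k)}^*x_k,
\]
where the products are taken in increasing order of $k$.

The cohomology of $\bP(F_j)$ lies in even degrees, so every odd class on $Q_j=S^1\times\bP(F_j)$ is divisible by the generator of $H^1(S^1)$. The product of two such classes is zero, and so only injective maps $\phi$ contribute.

For injective $\phi$, the corresponding term is, up to sign, a cross product. Its factor on $Q_j$ is $R_j^*x_k$ if $j=\phi(k)$, and it is $1$ if $j\notin\phi(K)$. For the term to pair nontrivially with $[Q_J]$, each factor must have degree $\dim Q_j=2j-1$. This forces $\phi$ to be onto, with $\phi(k)=k$ for all $k$.

So the pairing vanishes unless $K=J$. In that case, by Lemma \ref{lem: x}(b) and (\ref{eq: deg}), it equals
\[
\prod_{j\in J}\lan R_j^*x_j,[Q_j]\ran=\prod_{j\in J}\lan\sigma_j^*u_j,[Q_j]\ran=1.\qedhere
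\]
\end{proof}

\begin{theorem}[Nicolaescu {\cite[Thm.~6.1, Prop.~7.1, Thm.~7.5]{N}}]\label{th: main}
For every $I=\{i_1<\cdots<i_r\}\subset[n]$ we have
\[
\balph_I^\dag=p_!\,c_{i_1}(E)\cup\cdots\cup p_!\,c_{i_r}(E)\quad\text{in }H^\bullet(U(n),\bZ).
\]
Consequently, the formul{\ae} {\rm(\ref{eq: trans})} and {\rm(\ref{eq: prod})} hold, and the classes $\balph_I$ form a $\bZ$-basis of $H_\bullet(U(n),\bZ)$.
\end{theorem}

\begin{proof}
By (\ref{eq: alpha}) and Proposition \ref{prop: count},
\[
\lan x_K,\balph_I\ran=\epsilon(I)\,\delta_{K,I^c}.
\]
Taking $I=\emptyset$, we see that $\lan x_K,[U(n)]\ran=\delta_{K,[n]}$. The $x_k$ anticommute and have square zero, so
\[
\lan x_I\cup x_K,[U(n)]\ran=\epsilon(I)\,\delta_{K,I^c}=\lan x_K,\balph_I\ran,\qquad\forall K\subset[n].
\]
The $x_K$ form a basis of the free group $H^\bullet(U(n))$, so Poincar\'e duality gives $\balph_I^\dag=x_I$. The case $r=1$ is (\ref{eq: trans}), and the general case then reads (\ref{eq: prod}). The $\balph_I$ form a basis because their duals do.
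\end{proof}

\begin{remark}
(a) The theorem determines every intersection product. If $I$ and $J$ meet, then $\balph_I\bullet\balph_J=0$. Otherwise $\balph_I\bullet\balph_J$ is $\balph_{I\cup J}$ times the sign of the shuffle $(I,J)$.

(b) The cells attached in \cite{N} to other flags, and their translates, are the images of $W_I$ under maps $S\mapsto U_-SU_+^*$ with $U_\pm\in U(n)$. These maps are homotopic to the identity, so the theorem applies to all such cells.
\end{remark}

\end{document}
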